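# Multiscale analysis of bistable nutrient uptake by sparse root hairs: A nonlocal hysteresis law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We homogenize the diffusion of a nutrient around thin, sparse root hairs, in the critical scaling, when uptake is inhibited at high concentrations. The relation between the ambient concentration and the concentration on a hair then has two stable branches, and we determine which branch is selected. The limit is a parabolic equation with a hysteresis term that is nonlocal along each hair. A phase nucleates at a fold and then spreads instantaneously up to the Maxwell level, while the tip of a hair supplies the high-concentration phase with no delay. The hairs need not be periodic and the initial data need not be prepared. The limit problem obeys a strict comparison principle, so it has a unique solution, to which the whole family converges, for all but countably many constant shifts of any initial datum. For a uniform soil there are no exceptional data, and the total uptake rate jumps at a finite time.

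## 1. Introduction

A root hair depletes the soil next to it, so the concentration $h$ on its surface can be far below the ambient concentration $u$. A macroscopic uptake model needs a law giving $h$ in terms of $u$. Hairs whose radius is comparable to their spacing were studied in [20, 23]. King, Köry and Ptashnyk [19] treated sparse periodic hairs, and found a distinguished limit in which the radius is exponentially small in the spacing. For a non-decreasing uptake function $g$ they proved that the macroscopic sink is proportional to $g(h)$, where

$$h+\sigma g(h)=u \tag{1.1}$$

and $\sigma>0$ measures the diffusive resistance around a hair. This is a nonlinear form of the "strange term" of Cioranescu and Murat [7].

Uptake rates need not be monotone. Substrate inhibition in enzyme kinetics and Langmuir–Hinshelwood kinetics on catalytic surfaces both give a function $g$ that rises and then falls [2]. For large $\sigma$, equation (1.1) then has three roots whenever $u$ lies between two fold values $u_\downarrow<u_\uparrow$, and it no longer determines a macroscopic equation.

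In this work we identify the limit in that regime. Call the largest root the *high phase* and the smallest root the *low phase*, and let $u_*\in(u_\downarrow,u_\uparrow)$ be the Maxwell equal-area level. Each hair obeys the following law.

- The high phase nucleates where $u>u_\uparrow$, and the low phase where $u<u_\downarrow$.
- Once present, the high phase fills its connected component of $\{u>u_*\}$ along the hair instantaneously. The low phase does the same in $\{u<u_*\}$.
- The initial state, and the soil beyond the tip, count as high phase.
- Otherwise a phase persists.

Theorem 4.6 proves that every limit of the microscopic solutions satisfies this law. Theorem 5.2 proves that the law determines the solution for generic data. Theorem 6.1 shows that it is neither a pointwise relay nor the Maxwell rule that energy minimization would suggest.

Strange terms for monotone boundary conditions were obtained in [14, 16] and for general maximal monotone graphs in [9]; see also the monograph [10]. Operator estimates for Robin problems in perforated domains are given in [5, 18]. Strange terms with memory appear in [11, 12], where the memory comes from a time derivative in the microscopic boundary condition. In these works the local problem around an inclusion is uniquely solvable. In the theory of parabolic equations with relay hysteresis [1, 15, 24], the relay is part of the model and acts separately at each point. To our knowledge, the law above has not been derived before.

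The variational inequalities used in [19] rely on monotonicity. Weak convergence is also too coarse here, since a microscopic nucleus can switch a whole hair. We work instead with the half-relaxed limits of Barles and Perthame [3], and with barriers built from the line potentials of slender-body theory [17]. The key barrier is an explicit front, spread over a continuum of logarithmic length scales and obtained from the Clausius–Clapeyron relation. The role of the equal-area rule for bistable fronts is classical [13]; see [6] for boundary reactions. The passage from strict comparison to generic uniqueness follows the usual argument for non-fattening of level sets, cf. [4].

Section 2 sets up the model, and Section 3 motivates and states the macroscopic problem. Convergence is proved in Section 4 and uniqueness in Section 5. Section 6 treats an initially uniform soil, and Section 7 discusses the scope of the results.

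## 2. Formulation of the problem

Let $G\subset\mathbb R^2$ be a bounded Lipschitz domain and let $0<L<M$. Put $\Omega=G\times(0,M)$ and $\Omega_L=G\times(0,L)$, and write $x=(\hat x,z)$. The root surface is $\{z=0\}$.

The hairs stand on a finite set $\Xi^\varepsilon\subset G$. Its points are at distance at least $c_0\varepsilon$ from one another and from $\partial G$, with $c_0>0$ fixed, and

$$\varepsilon^2\sum_{\xi\in\Xi^\varepsilon}\delta_\xi\rightharpoonup m(\hat x)\,d\hat x,\qquad m\ge m_0>0. \tag{2.1}$$

The separation makes $m$ bounded. The periodic array has $m\equiv1$.

The hair at $\xi$ is the cylinder $\overline B_r(\xi)\times(0,L]$, whose radius $r=r_\varepsilon$ satisfies

$$\varepsilon^2\ln(\varepsilon/r_\varepsilon)\to\lambda\in(0,\infty). \tag{2.2}$$

Thus $r$ is smaller than every power of $\varepsilon$. We denote by $\Omega^\varepsilon$ the domain $\Omega$ with the hairs removed, and by $\Gamma^\varepsilon$ the union of their closed lateral surfaces. With the diffusion coefficient scaled to one and $\mathbf n$ the outer normal of $\Omega^\varepsilon$, the concentration solves

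$$
\begin{aligned}
\partial_tu_\varepsilon-\Delta u_\varepsilon&=f &&\text{in }\Omega^\varepsilon,\\
\nabla u_\varepsilon\cdot\mathbf n&=-\mu_\varepsilon\, g(u_\varepsilon) &&\text{on }\Gamma^\varepsilon,\qquad \mu_\varepsilon=\kappa\varepsilon^2/r,\\
\nabla u_\varepsilon\cdot\mathbf n&=-\beta u_\varepsilon &&\text{on }\{z=0\},\\
\nabla u_\varepsilon\cdot\mathbf n&=0 &&\text{elsewhere on }\partial\Omega^\varepsilon,\\
u_\varepsilon(0,\cdot)&=u_{\rm in}.
\end{aligned}\tag{2.3}
$$

Here $\kappa>0$, $\beta\ge0$, $0\le u_{\rm in}\in C(\overline\Omega)$ and $0\le f\in L^\infty((0,\infty)\times\Omega)$. For $f=0$ and periodic hairs this is the model of [19]. The source $f$ allows the concentration to rise as well as fall.

**Assumption (G).** We have $g\in C^1([0,\infty))$, $g(0)=0$ and $g>0$ on $(0,\infty)$. There is $h_c>0$ with $g'(h_c)<0$ such that $g'$ is strictly decreasing on $[0,h_c]$ and strictly increasing on $[h_c,\infty)$. Moreover,

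$$\sigma:=\lambda\kappa>\sigma_c:=-1/g'(h_c).$$

We set $g=0$ on $(-\infty,0)$. The shape condition holds for Haldane's inhibited Michaelis–Menten law $g(h)=h/(1+h+\alpha h^2)$, for every $\alpha>0$, because $g''$ has the sign of $\alpha^2h^3-3\alpha h-1$. It also holds for $g(h)=h/(1+h)^2$, where $\sigma_c=27$.

Problem (2.3) has a unique weak solution, and $0\le u_\varepsilon\le\|u_{\rm in}\|_\infty+t\|f\|_\infty$ by the comparison principle. Since $\Omega^\varepsilon$ is Lipschitz, the initial datum is continuous and the fluxes are bounded, $u_\varepsilon$ is continuous on $[0,\infty)\times\overline{\Omega^\varepsilon}$ [22].

We extend all functions and sets evenly across $z=0$. The hairs then occupy $|z|\le L$, and in the doubled domain

$$\partial_tu_\varepsilon-\Delta u_\varepsilon=f-2\beta u_\varepsilon\,\delta_{\{z=0\}}. \tag{2.4}$$

## 3. Formal derivation of the macroscopic problem

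The asymptotic arguments in this section are motivation only. The later proofs use just the notation, Lemma 3.1 and the two definitions.

### 3.1. The cross-section of a hair

At distance $\rho$ from the axis of a hair, the inner approximation is $h+\kappa\varepsilon^2g(h)\ln(\rho/r)$. Matching it to $u$ gives

$$\Phi(h):=h+\sigma g(h)=u,$$

and the sink $2\pi\kappa\, m\,g(h)=(2\pi/\lambda)\,m\,(u-h)$.

Positivity of $g$ forces $g'(0)\ge0$ and $\lim_{h\to\infty}g'(h)\ge0$. Hence $\Phi$ has exactly two critical points $0<k_-<h_c<k_+$. It decreases strictly between them and increases strictly outside. Put

$$u_\downarrow=\Phi(k_+),\qquad u_\uparrow=\Phi(k_-).$$

Let $h_-(u)$ and $h_+(u)$ be the smallest and the largest root of $\Phi(h)=u$. Both are increasing functions of $u$, and they differ exactly on $[u_\downarrow,u_\uparrow]$. The Maxwell level is the unique $u_*\in(u_\downarrow,u_\uparrow)$ with

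$$\int_{h_-(u_*)}^{h_+(u_*)}\big(\Phi(h)-u_*\big)\,dh=0 .$$

### 3.2. A front along a hair

Now let $q=g(h)$ vary along the hair, and regard the hair as a line sink. A piece of hair at distance $w$ acts with weight $dw/w$. It is therefore natural to write

$$w_\tau=r^{\,1-\tau/\sigma},\qquad 0\le\tau\le\sigma, \tag{3.1}$$

and the matching condition becomes

$$h(z)\approx u-\int_0^\sigma\frac{q(z+w_\tau)+q(z-w_\tau)}2\,d\tau .$$

Consider a front at $z=0$ with $h(\pm w_\tau)=p_\pm(\tau)$. Seen from the point $\pm w_\tau$, the smaller scales sample one side of the front and the larger scales sample both. This leads to

$$p_\pm(\tau)+\tau g(p_\pm(\tau))+\int_\tau^\sigma\frac{g(p_+(s))+g(p_-(s))}2\,ds=u. \tag{3.2}$$

At the Maxwell level this system has an exact solution joining the two phases.

**Lemma 3.1.** *For $u=u_*$, system (3.2) has a continuous solution on $[0,\sigma]$ such that $p_+$ is non-decreasing, $p_-$ is non-increasing, $p_\pm=h_c$ on $[0,\sigma_c]$, and $p_\pm(\sigma)=h_\pm(u_*)$.*

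*Proof.* For $\tau>\sigma_c$ the function $\Phi_\tau(h)=h+\tau g(h)$ has the same shape as $\Phi$. Let $V(\tau)$ be its Maxwell level, and let $p_-(\tau)<h_c<p_+(\tau)$ be the outer roots of $\Phi_\tau=V(\tau)$. These functions are $C^1$ by the implicit function theorem.

Differentiate the identity $\int_{p_-}^{p_+}(\Phi_\tau-V)\,dh=0$ in $\tau$, and then use the identity once more:

$$(p_+-p_-)V'=\int_{p_-}^{p_+}g\,dh=\frac1\tau\int_{p_-}^{p_+}(V-h)\,dh .$$

Since $V-p_\pm=\tau g(p_\pm)$, we obtain the Clausius–Clapeyron relation

$$V'=\tfrac12\big(g(p_+)+g(p_-)\big). \tag{3.3}$$

Differentiating $\Phi_\tau(p_\pm)=V$ now gives

$$\Phi_\tau'(p_\pm)\,p_\pm'=V'-g(p_\pm)=\pm\frac{p_+-p_-}{2\tau},$$

which proves the monotonicity. As $\tau\downarrow\sigma_c$, the limits of $p_\pm$ lie on either side of $h_c$ and have the same image under the strictly increasing function $\Phi_{\sigma_c}$. So both limits equal $h_c$.

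On $[0,\sigma_c]$ put $p_\pm=h_c$ and $V=h_c+\tau g(h_c)$. Then $V$ is continuous and (3.3) still holds. Integrating (3.3) from $\tau$ to $\sigma$ gives (3.2). ∎

If $u\ne u_*$, adding a small constant to $q$ turns this profile into a strict barrier. The error made by translating it at any bounded speed will turn out to be negligible. Fronts should thus move infinitely fast unless $u=u_*$.

### 3.3. The macroscopic problem

Put

$$\mathcal O=(0,\infty)\times(-L,L),\qquad \mathcal E=\{(t,z)\in\mathbb R\times(-M,M):\ t<0\ \text{ or }\ |z|>L\}.$$

A *rectangle* is a set $D=[t_0,t_1]\times[z_0,z_1]\subset\mathbb R\times(-M,M)$, possibly degenerate. Its *bottom* is $\{t_0\}\times[z_0,z_1]$. Its parabolic boundary $\partial_pD$ consists of the bottom and the two sides $z=z_0$ and $z=z_1$.

**Definition 3.2.** Let $U$ be continuous on $\mathbb R\times(-M,M)$. An open set $P\supset\mathcal E$ is a *high set* for $U$ if it contains

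- **(R1)** (nucleation) every point at which $U>u_\uparrow$;
- **(R2)** (invasion) every rectangle on which $U>u_*$ and whose bottom meets $P$;
- **(R3)** (persistence) every rectangle $D$ on which $U>u_\downarrow$ and for which $\partial_pD\subset P$.

An open set $P\subset\mathcal O$ is a *low set* for $U$ if it satisfies the same three rules for points and rectangles in $\mathcal O$, with the inequalities replaced by $U<u_\downarrow$, $U<u_*$ and $U<u_\uparrow$, respectively.

The condition $P\supset\mathcal E$ encodes both the initial state and the effect of the tip. For example, if $U(t,L)>u_*$, then (R2) puts the whole component of $\{U(t,\cdot)>u_*\}$ containing the tip into the high set.

The macroscopic equation is

$$
\begin{aligned}
&\partial_tu-\Delta u+\frac{2\pi}{\lambda}\,m\,(u-h)\,\chi_{\Omega_L}=f\quad\text{in }\Omega,\qquad u(0,\cdot)=u_{\rm in},\\
&\nabla u\cdot\mathbf n=-\beta u\ \text{ on }\{z=0\},\qquad \nabla u\cdot\mathbf n=0\ \text{ elsewhere on }\partial\Omega .
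\end{aligned}\tag{3.4}
$$

We extend $u$ to $t<0$ by $u_{\rm in}$.

**Definition 3.3.** A pair $(u,h)$ is a *solution of the macroscopic problem* if the following hold.

1. The function $u\in C([0,\infty)\times\overline\Omega)$ is a weak solution of (3.4). The function $h$ is measurable, with $h_-(u)\le h\le h_+(u)$ a.e. in $(0,\infty)\times\Omega_L$.
2. There are disjoint, relatively open sets $P^\pm\subset\mathbb R\times\overline G\times(-M,M)$ whose sections at each $\hat x\in\overline G$ are a high set and a low set, respectively, for $u(\cdot,\hat x,\cdot)$.
3. We have $h=h_\pm(u)$ a.e. in $P^\pm\cap((0,\infty)\times\Omega_L)$.

## 4. Rigorous derivation of the macroscopic problem

Throughout this section

$$R=\varepsilon^2,\qquad \widetilde\Omega^\varepsilon=\{x\in\overline\Omega:\operatorname{dist}(\hat x,\Xi^\varepsilon)\ge R\}.$$

Constants $C$ may depend on the time horizon but not on $\varepsilon$. By (2.2),

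$$\kappa\varepsilon^2\ln(1/r)\to\sigma,\qquad \kappa\varepsilon^2\ln(R/r)\to\sigma,\qquad \varepsilon^2\ln(1/R)\to0 .$$

### 4.1. Convergence away from the hairs

Let $\nu_\varepsilon$ be $\varepsilon^2/(2\pi r)$ times the surface measure on $(0,\infty)\times\Gamma^\varepsilon$, restricted to $z>0$. By (2.1), $\nu_\varepsilon\rightharpoonup\nu:=m\chi_{\Omega_L}\,dx\,dt$.

**Lemma 4.1.** *Every sequence $\varepsilon\to0$ has a subsequence for which there are a locally bounded function $h$ and a continuous weak solution $u$ of (3.4) such that, for every $T$,*

$$\sup_{[0,T]\times\widetilde\Omega^\varepsilon}|u_\varepsilon-u|\to0,\qquad u_\varepsilon\nu_\varepsilon\rightharpoonup h\,\nu,\qquad g(u_\varepsilon)\nu_\varepsilon\rightharpoonup\frac{u-h}{\sigma}\,\nu. \tag{4.1}$$

*Proof.* Since $u_\varepsilon$ is bounded on bounded time intervals, we may assume that $u_\varepsilon\nu_\varepsilon\rightharpoonup h\nu$ and $g(u_\varepsilon)\nu_\varepsilon\rightharpoonup q\nu$, with $h$ and $q$ locally bounded.

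Let $K$ be the heat kernel of $\Omega$ with the boundary conditions in (3.4). We use the following known facts for Lipschitz domains [8, 21]. The kernel is continuous on $(0,\infty)\times\overline\Omega\times\overline\Omega$, it defines a strongly continuous semigroup on $C(\overline\Omega)$, and

$$0\le K(t,x,y)\le Ct^{-3/2}e^{-|x-y|^2/(Ct)}\qquad(0<t\le T).$$

If $x\in\widetilde\Omega^\varepsilon$ and $y$ lies in a hair, then $K\le CR^{-3}$, and local parabolic estimates give $|\nabla_yK|\le CR^{-4}$. The hairs have total area $O(r\varepsilon^{-2})$ and total volume $O(r^2\varepsilon^{-2})$. So in Green's formula for $u_\varepsilon$, the double layer and the missing volume contribute $O(r\varepsilon^{-10})=o(1)$. Uniformly on $[0,T]\times\widetilde\Omega^\varepsilon$, therefore,

$$u_\varepsilon(t,x)=\int_\Omega K(t,x,y)u_{\rm in}\,dy+\int_0^t\!\!\int_\Omega K(t-s,x,y)f\,dy\,ds-2\pi\kappa\int_{\{s<t\}}K(t-s,x,y)\,g(u_\varepsilon)\,d\nu_\varepsilon+o(1).$$

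By the separation of the hairs, the part of the last integral with $t-s<\delta$ is at most

$$C\int_0^\delta\frac{\varepsilon^2}{s}\sum_{\xi\in\Xi^\varepsilon} e^{-|\hat x-\xi|^2/(Cs)}\,ds\le C\int_0^\delta\Big(1+\frac{\varepsilon^2}{s}e^{-R^2/(Cs)}\Big)ds\le C\delta+o(1).$$

After a continuous cutoff removing small values of $t-s$, the kernels form a precompact family of continuous functions of $(s,y)$. The remaining part thus converges uniformly in $(t,x)$. Letting $\delta\to0$, we obtain the first limit in (4.1), where $u$ is the continuous solution of the linear problem with sink $2\pi\kappa\, mq\chi_{\Omega_L}$.

It remains to identify $q$. Fix $\xi\in\Xi^\varepsilon$, put $\rho=|\hat x-\xi|$, and let $\langle\cdot\rangle_\rho$ be the mean over the circle of radius $\rho$ about $\xi$. Test (2.3) with $\varphi(t,z)\ln^+(R/\rho)$, where $\varphi\in C_c^\infty((0,\infty)\times(0,L))$. Moving the $t$- and $z$-derivatives onto $\varphi$ gives

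$$\iint\Big(\langle u_\varepsilon\rangle_R-\langle u_\varepsilon\rangle_r-\kappa\varepsilon^2\ln(R/r)\,\langle g(u_\varepsilon)\rangle_r\Big)\varphi\,dz\,dt=O(R^2),$$

uniformly in $\xi$. Multiply by $\varepsilon^2\psi(\xi)$ with $\psi\in C(\overline G)$, sum over $\xi$, and pass to the limit. This yields $u-h=\sigma q$. ∎

We fix this subsequence. On $\mathbb R\times\overline G\times(-M,M)$ define

$$\underline h(t,x)=\liminf_{\substack{\varepsilon\to0,\ (t',x')\to(t,x)\\ t'\ge0,\ x'\in\Gamma^\varepsilon}}u_\varepsilon(t',x').$$

This function is lower semicontinuous. It equals $+\infty$ when $(t,z)\in\mathcal E$, and it is finite otherwise, because $m>0$. For $(t,z)\in\mathcal O$ let $\overline h$ be the corresponding upper limit, which is upper semicontinuous. We have

$$0\le\underline h\le h\le\overline h\qquad\text{a.e. in }(0,\infty)\times\Omega_L. \tag{4.2}$$

### 4.2. Line potentials and barriers

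Let $I=[-M-1,M+1]$. For $b>0$ put

$$N_b[q](t,z)=\frac12\int_I\frac{q(t,z')\,dz'}{\sqrt{b^2+(z-z')^2}} .$$

As a function in $\mathbb R^3$, $N_\rho[q]$ is harmonic off the axis $\rho=0$. If $q\ge0$ and $b_0>0$, then $N_{\sqrt{\rho^2+b_0^2}}[q]$ is smooth and superharmonic in all of $\mathbb R^3$, because $\Delta(|x|^2+b_0^2)^{-1/2}\le0$.

We call a family of continuous functions $q_\varepsilon$ on $[t_0,t_1]\times I$ *admissible* if

- **(A1)** $|q_\varepsilon|\le C$ and $\|q_\varepsilon(t,\cdot)-q_\varepsilon(s,\cdot)\|_{L^1(I)}\le C|t-s|$;
- **(A2)** for each fixed $\Lambda$, we have $q_\varepsilon(t,z)-q_\varepsilon(t,z')\to0$ uniformly over $t$ and $|z-z'|\le\Lambda r$.

**Lemma 4.2.** *Let $q_\varepsilon$ be admissible and write $N_b=N_b[q_\varepsilon]$. The following hold uniformly in $t$ and $|z|\le M$.*

(i) *For $0<b\le1$, we have $|N_b|\le C(1+|\ln b|)$ and $|\partial_tN_b|\le C/b$.*

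(ii) *If $b/r$ stays in a compact subset of $(0,\infty)$, then*

$$b\,\partial_bN_b=-q_\varepsilon+o(1),\qquad b\,\partial_zN_b=o(1),\qquad N_b=N_r+O(1).$$

(iii) *With $w_\tau$ as in (3.1),*

$$\kappa\varepsilon^2N_r=\int_0^\sigma\frac{q_\varepsilon(t,z+w_\tau)+q_\varepsilon(t,z-w_\tau)}2\,d\tau+o(1).$$

*In particular, $\kappa\varepsilon^2N_r[q]\to\sigma q$ uniformly for a fixed Lipschitz function $q$.*

*Proof.* Part (i) follows directly from (A1). The substitution $z'=z+bs$ gives

$$b\,\partial_bN_b=-\frac12\int\frac{q_\varepsilon(t,z+bs)}{(1+s^2)^{3/2}}\,ds,\qquad b\,\partial_zN_b=\frac12\int\frac{s\,q_\varepsilon(t,z+bs)}{(1+s^2)^{3/2}}\,ds,$$

over an interval containing $[-1/b,1/b]$. The two weights are integrable on $\mathbb R$, with integrals $2$ and $0$. Hence (A2) gives the first two claims in (ii), and the bound $|b\,\partial_bN_b|\le C$ gives the third.

Finally,

$$N_r=\frac12\int_{r<|w|<1}q_\varepsilon(t,z+w)\,\frac{dw}{|w|}+O(1),$$

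and the substitution $|w|=w_\tau$ gives (iii). ∎

From now on we fix $\hat x\in\overline G$, write $U(t,z)=u(t,\hat x,z)$, and regard $\underline h$ and $\overline h$ as functions of $(t,z)$. The next result is a comparison principle that involves only values on the hairs. It holds across the base, the tip and the initial time.

**Proposition 4.3.** *Let $D=[t_0,t_1]\times[z_0,z_1]$ be a non-degenerate rectangle, let $q_\varepsilon$ be admissible, and let $a\in\mathbb R$ and $\delta>0$. Put*

$$\eta_\varepsilon=a-\kappa\varepsilon^2N_r[q_\varepsilon],$$

*and let $\underline\eta$ and $\overline\eta$ be the lower and upper half-relaxed limits of $\eta_\varepsilon$ on $D$.*

(a) *Suppose that $q_\varepsilon\ge0$, that $U>a$ and $q_\varepsilon\ge g(\eta_\varepsilon)+\delta$ on $D$ for small $\varepsilon$, and that $\underline h>\overline\eta$ on $\partial_pD$. Then $\underline h\ge\underline\eta$ in the interior of $D$.*

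(b) *Suppose that $D\subset\mathcal O$, that $U<a$ and $q_\varepsilon\le g(\eta_\varepsilon)-\delta$ on $D$ for small $\varepsilon$, and that $\overline h<\underline\eta$ on $\partial_pD$. Then $\overline h\le\overline\eta$ in the interior of $D$.*

*Proof.* (a) We may assume $t_1>0$. For $\xi\in\Xi^\varepsilon$, let $\rho$ be the distance to the axis through $\xi$. We work in the tube

$$\mathcal T=\Omega^\varepsilon\cap\{\rho<R,\ z_0<z<z_1\}$$

of the doubled domain, for $\max(t_0,0)\le t\le t_1$.

By compactness and (4.1), there are $\delta'>0$ and a relative neighbourhood $\mathcal V$ of $\partial_pD$ in $D$ such that, for all small $\varepsilon$ and all $\xi$ in a fixed neighbourhood of $\hat x$:

- $u_\varepsilon\ge\eta_\varepsilon+\delta'$ on the lateral surface of the hair wherever $(t,z)\in\mathcal V$;
- $u_\varepsilon>a$ on $\rho=R$;
- $u_{\rm in}>a$ in $\overline{\mathcal T}$, if $t_0\le0$.

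Choose a smooth function $\zeta(t,z)\ge0$ that vanishes on $D\setminus\mathcal V$ and equals $|a|+1$ on $\partial_pD$. Choose $\theta\in(0,1)$ with $\theta^2\sup q_\varepsilon\le\delta/2$. Let $x_\pm=(\xi,\pm(L-r))$; these two points lie inside the doubled hair. Define

$$v=a-\kappa\varepsilon^2N_{\sqrt{\rho^2+\theta^2r^2}}[q_\varepsilon]-\zeta-A(R-\rho)-BR\,e^{-|z|/R}-\sum_\pm\frac{\varepsilon^2r}{|x-x_\pm|}.$$

Here $B=\beta(\|u_{\rm in}\|_\infty+t_1\|f\|_\infty)$, and $A>0$ is a large constant independent of $\varepsilon$. The last three terms are $O(\varepsilon^2)$ in $\mathcal T$.

*Outer boundary.* All the subtracted terms are non-negative, so $v\le a-\zeta$. Hence $v<u_\varepsilon$ on $\rho=R$, at the initial time $\max(t_0,0)$, and on $z=z_0$ and $z=z_1$.

*Interior.* The potential is superharmonic, the last sum is harmonic, and $\Delta\rho=1/\rho$. By Lemma 4.2(i), in the sense of distributions,

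$$\partial_tv-\Delta v\le\frac{C-A}{\rho}+\frac BR-2B\,\delta_{\{z=0\}}\le-2B\,\delta_{\{z=0\}}$$

once $A\ge C+B$. By (2.4), $v-u_\varepsilon$ is a subsolution of the heat equation. This includes the part of the tube beyond a tip, where the sink in $v$ is fictitious but has the favourable sign.

*Tips.* The hair is convex, so each of the two point sinks contributes a non-positive amount to $\nabla v\cdot\mathbf n$ on its whole surface. On a tip disc, the nearer sink contributes at most $-2^{-3/2}\varepsilon^2/r$. All the other terms contribute $o(\varepsilon^2/r)$ there, by Lemma 4.2(ii). Thus $\nabla v\cdot\mathbf n\le0$ on the tip discs.

*Lateral surface.* On $\rho=r$ we have $v=\eta_\varepsilon-\zeta+o(1)$. If $(t,z)\in\mathcal V$, this gives $v<u_\varepsilon$. Otherwise $\zeta=0$, and Lemma 4.2(ii) gives

$$-\nabla v\cdot\mathbf n=\partial_\rho v\ge\mu_\varepsilon\Big(\frac{q_\varepsilon}{1+\theta^2}-o(1)\Big)\ge\mu_\varepsilon\Big(g(\eta_\varepsilon)+\frac\delta2-o(1)\Big)\ge\mu_\varepsilon\, g(v).$$

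Now test with $W=(v-u_\varepsilon)^+$, extended by zero outside $\mathcal T$. Since $g$ is locally Lipschitz,

$$\frac12\frac d{dt}\int W^2\,dx+\int|\nabla W|^2\,dx\le C\mu_\varepsilon\int_{\Gamma^\varepsilon}W^2\,d\gamma .$$

For fixed $\varepsilon$, the trace inequality and Gronwall's lemma give $W=0$. So $u_\varepsilon\ge\eta_\varepsilon-o(1)$ on the lateral surface outside $\mathcal V$, and we already know this inside $\mathcal V$. The bound is uniform for $\xi$ near $\hat x$, which proves (a).

(b) Now the tube contains no tip and $t_0>0$. Choose $\mathcal V$ and $\delta'$ as before, for the reversed inequalities, and use

$$v=a-\kappa\varepsilon^2N_\rho[q_\varepsilon]+\zeta+A(R-\rho).$$

The potential term is bounded for $r\le\rho\le R$, so a large value of $\zeta$ on $\partial_pD$ gives $v>u_\varepsilon$ there. On $\rho=R$ we have $v\ge a-o(1)>u_\varepsilon$.

In the interior, $\partial_tv-\Delta v\ge(A-C)/\rho\ge f$ for large $A$, and the last term of (2.4) has the favourable sign. On $\rho=r$ we have $v>u_\varepsilon$ inside $\mathcal V$, and

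$$\partial_\rho v\le\mu_\varepsilon\big(q_\varepsilon+o(1)\big)\le\mu_\varepsilon\, g(v)$$

outside $\mathcal V$. Testing with $(u_\varepsilon-v)^+$ completes the proof. ∎

**Lemma 4.4.** *We have $\Phi(\underline h)\ge U$ wherever $\underline h$ is finite, and $\Phi(\overline h)\le U$ in $\mathcal O$.*

*Proof.* Suppose that at some point $k=\underline h$ is finite and $\Phi(k)<a<U$ for some $a$. Choose $e>0$ such that $\Phi<a$ on $[k-e,k+e]$. Choose a small rectangle $D$, centred at the point, on which $U>a$ and $\underline h>k-e$.

Let $\eta$ be a Lipschitz function with values in $[k-e,k+e]$, equal to $k+e$ at the centre and to $k-e$ on $\partial D$. Put $q=(a-\eta)/\sigma$. Then $q-g(\eta)=(a-\Phi(\eta))/\sigma$ has a positive lower bound, and $\eta_\varepsilon\to\eta$ uniformly by Lemma 4.2(iii). Proposition 4.3(a) gives $\underline h\ge k+e$ at the centre, a contradiction.

The second claim follows in the same way from Proposition 4.3(b). ∎

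### 4.3. Moving fronts

Let $\gamma(t)$ be affine, let $e>0$, and let $d$ be one of the two functions

$$d(t,z)=\pm\big(e-|z-\gamma(t)|\big).$$

Let $\tau_\varepsilon(w)$ be $\sigma\ln(w/r)/\ln(1/r)$, truncated to $[0,\sigma]$; it inverts (3.1). With $p_\pm$ from Lemma 3.1, define

$$H_\varepsilon=p_{\operatorname{sgn}d}\big(\tau_\varepsilon(|d|)\big),\qquad Q_\varepsilon=g(H_\varepsilon). \tag{4.3}$$

Thus $H_\varepsilon$ is a continuous non-decreasing function of $d$, with values in $[h_-(u_*),h_+(u_*)]$. It tends to $h_+(u_*)$ locally uniformly in $\{d>0\}$, and to $h_-(u_*)$ locally uniformly in $\{d<0\}$.

**Lemma 4.5.** *The family $Q_\varepsilon$ is admissible, and*

$$u_*-\kappa\varepsilon^2N_r[Q_\varepsilon]-H_\varepsilon\to0$$

*uniformly for $t_0\le t\le t_1$ and $|z|\le M$.*

*Proof.* As a function of $z$, $Q_\varepsilon$ has uniformly bounded variation, and it is translated at constant speed. This gives (A1).

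Multiplying $w$ by a factor in $[\frac12,2]$ changes $\tau_\varepsilon(w)$ by $o(1)$. Since $p_\pm$ are uniformly continuous, this gives (A2) where $|d|\ge2\Lambda r$. Where $|d|\le3\Lambda r$, we have $H_\varepsilon=h_c$ for small $\varepsilon$. So (A2) holds everywhere.

To prove the limit, take any sequence of points $(t_\varepsilon,z_\varepsilon)$ and put $d_\varepsilon=d(t_\varepsilon,z_\varepsilon)$. Along a subsequence, $\tau_\varepsilon(|d_\varepsilon|)\to\tau_0$ and $d_\varepsilon$ has a constant sign, say $d_\varepsilon\ge0$. Then $H_\varepsilon(t_\varepsilon,z_\varepsilon)\to p_+(\tau_0)$.

If $\tau<\tau_0$, then $w_\tau/d_\varepsilon\to0$. Both values $Q_\varepsilon(t_\varepsilon,z_\varepsilon\pm w_\tau)$ therefore tend to $g(p_+(\tau_0))$.

If $\tau_0<\tau<\sigma$, then $d_\varepsilon/w_\tau\to0$ and $w_\tau\to0$. The two values $d(t_\varepsilon,z_\varepsilon\pm w_\tau)$ are then $w_\tau(1+o(1))$ and $-w_\tau(1+o(1))$, in some order. The mean of the two values of $Q_\varepsilon$ tends to $\frac12(g(p_+(\tau))+g(p_-(\tau)))$.

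By Lemma 4.2(iii) and dominated convergence,

$$\kappa\varepsilon^2N_r[Q_\varepsilon](t_\varepsilon,z_\varepsilon)\to\tau_0\,g(p_+(\tau_0))+\int_{\tau_0}^\sigma\frac{g(p_+)+g(p_-)}2\,d\tau .$$

By Lemma 3.1, the right-hand side equals $u_*-p_+(\tau_0)$. The case $d_\varepsilon\le0$ is the same with $p_-$. ∎

### 4.4. The convergence theorem

**Theorem 4.6.** *Assume (2.1), (2.2) and (G). Every sequence $\varepsilon\to0$ has a subsequence along which (4.1) holds for a solution $(u,h)$ of the macroscopic problem. Moreover, $u_\varepsilon-h_\pm(u)\to0$ on the lateral surfaces of the hairs, uniformly on compact subsets of $P^\pm\cap\{t>0,\ |z|<L\}$.*

*In particular, the macroscopic problem has a solution for all data as in Section 2.*

*Proof.* Take the subsequence of Lemma 4.1 and set

$$P^+=\{\underline h>k_+\},\qquad P^-=\{\overline h<k_-\}\cap\{t>0,\ |z|<L\}.$$

These sets are relatively open and disjoint, and the sections of $P^+$ contain $\mathcal E$.

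*The branches.* Lemma 4.4 and (4.2) give

$$h_-(u)\le\underline h\le h\le\overline h\le h_+(u)\qquad\text{a.e.}$$

At a point of $P^\pm$ with $(t,z)\in\mathcal O$, the values $\underline h\le\overline h$ lie on the same increasing branch of $\Phi$, and $\Phi(\overline h)\le u\le\Phi(\underline h)$. Hence $\underline h=\overline h=h_\pm(u)$ there. This proves the locally uniform convergence, and also $h=h_\pm(u)$ a.e. in $P^\pm$. It remains to verify the three rules for each $\hat x$.

*Nucleation.* We have $\Phi\le u_\uparrow$ on $[0,k_+]$ and $\Phi\ge u_\downarrow$ on $[k_-,\infty)$. So (R1) follows from Lemma 4.4 for both sets.

*Persistence.* Let $U>u_\downarrow$ on $D$ and $\partial_pD\subset P^+$. We may assume that $D$ is non-degenerate, and we increase $t_1$ slightly, keeping both properties. Since $\Phi(k_+)=u_\downarrow$, we can choose $k$ and $a$ with

$$k_+<k<\min_{\partial_pD}\underline h,\qquad \Phi(k)<a<\min_DU .$$

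Proposition 4.3(a), with the constant $q=(a-k)/\sigma>g(k)$, gives $\underline h\ge k$ inside $D$. This proves (R3) for $P^+$.

For $P^-$, choose $k$ and $a$ with $\max_{\partial_pD}\overline h<k<k_-$ and $\max_DU<a<\Phi(k)$, and apply Proposition 4.3(b).

*Invasion.* Let $U>u_*$ on $[t_0,t_1]\times J$, where $J$ is a compact interval. Let $(t_0,z')\in P^+$ with $z'\in J$, and let $(t'',z'')$ be any point of this rectangle. Put $J_e=J+[-3e,3e]$, and choose $e>0$ so small that

$$U>u_*\ \text{ on }[t_0-e,t_1+e]\times J_e,\qquad \Sigma:=\{t_0-e\}\times[z'-e,z'+e]\subset P^+ .$$

Let $\gamma$ be affine with $\gamma(t_0-e)=z'$ and $\gamma(t'')=z''$. Let $D=[t_0-e,t''+e']\times J_e$, where $e'\in(0,e)$ is so small that $\gamma$ stays within distance $e$ of $J$. Take $d=e-|z-\gamma(t)|$ in (4.3). Then $d<0$ on $\partial_pD\setminus\Sigma$, and $d(t'',z'')>0$.

Choose $\delta>0$ with $a:=u_*+2\sigma\delta<\min_DU$, and put $q_\varepsilon=Q_\varepsilon+2\delta$. Lemmas 4.2 and 4.5 give $\eta_\varepsilon=H_\varepsilon+o(1)$. Hence $q_\varepsilon\ge g(\eta_\varepsilon)+\delta$ for small $\varepsilon$.

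By Lemma 4.4, $\Phi(\underline h)>u_*$ wherever $\underline h$ is finite in $D$. Consequently

$$\underline h>h_-(u_*)=\overline\eta\ \text{ on }\partial_pD\setminus\Sigma,\qquad \underline h>h_+(u_*)\ge\overline\eta\ \text{ on }\Sigma,$$

where the second inequality also uses $\underline h>k_+$. Proposition 4.3(a) yields $\underline h(t'',z'')\ge h_+(u_*)>k_+$. This proves (R2) for $P^+$.

For $P^-$, make the same construction inside $\mathcal O$, with

$$d=|z-\gamma(t)|-e,\qquad q_\varepsilon=Q_\varepsilon-2\delta,\qquad a=u_*-2\sigma\delta>\max_DU .$$

Now $\overline h<h_+(u_*)=\underline\eta$ on $\partial_pD\setminus\Sigma$, and $\overline h<h_-(u_*)\le\underline\eta$ on $\Sigma$. Proposition 4.3(b) gives $\overline h(t'',z'')\le h_-(u_*)<k_-$. ∎

## 5. Comparison and uniqueness for the macroscopic problem

Definition 3.2 only says where a phase must be present. The next lemma shows that any strict gap between two inputs leaves no point undecided.

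**Lemma 5.1.** *Let $U_1<U_2$ on $[0,T]\times[-L,L]$. If $P^-$ is a low set for $U_1$ and $P^+$ is a high set for $U_2$, then*

$$(0,T]\times(-L,L)\subset P^-\cup P^+ .$$

*Proof.* Let $\widehat P$ be the set of points of $\overline{\mathcal O}$ that have a neighbourhood whose intersection with $\mathcal O$ lies in $P^-$. It is relatively open in $\overline{\mathcal O}$, and $\widehat P\cap\mathcal O=P^-$.

The low rules (R1) and (R2) hold for $\widehat P$, for points and rectangles in $\overline{\mathcal O}$. This is clear for (R1). For (R2), suppose that $U_1<u_*$ on $D$ and that the bottom of $D$ meets $\widehat P$. Then every point of $\mathcal O$ close enough to $D$ lies in a rectangle in $\mathcal O\cap\{U_1<u_*\}$ whose bottom meets $P^-$.

Suppose that the compact set $([0,T]\times[-L,L])\setminus(P^+\cup\widehat P)$ is non-empty. Take a point $(t_0,z_0)$ in it with $t_0$ minimal. Since $P^+\supset\mathcal E$,

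$$(-\infty,t_0)\times[-L,L]\subset P^+\cup\widehat P. \tag{5.1}$$

*Case 1: $U_2(t_0,z_0)>u_*$.* Let $J$ be the component of $\{U_2(t_0,\cdot)>u_*\}$ containing $z_0$. By (R2), $P^+$ does not meet $\{t_0\}\times J$. Hence $J\subset(-L,L)$, and (R1) gives $U_1<U_2\le u_\uparrow$ on $\{t_0\}\times J$.

At the ends of $J$ we have $U_1<U_2=u_*$. So there are a compact interval $J'\subset J$ containing $z_0$ and a rectangle $D=[t_0-e,t_0]\times J'$, with $e>0$, such that

$$U_2>u_*\ \text{ and }\ U_1<u_\uparrow\ \text{ on }D,\qquad U_1<u_*\ \text{ on the sides of }D .$$

By (R2), the bottom of $D$ does not meet $P^+$. In particular $t_0>0$, and we may take $e<t_0$. By (5.1), the bottom lies in $P^-$. Then (R2) puts the sides in $P^-$, and (R3) gives $(t_0,z_0)\in P^-$. This is a contradiction.

*Case 2: $U_2(t_0,z_0)\le u_*$.* Then $U_1(t_0,z_0)<u_*$. Let $J$ be the component of $\{z\in[-L,L]:U_1(t_0,z)<u_*\}$ containing $z_0$. By (R2), $\widehat P$ does not meet $\{t_0\}\times J$. By (R1), $U_2>U_1\ge u_\downarrow$ there.

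Each end of $J$ is either a tip belonging to $J$, or a point where $U_2>U_1=u_*$. So we can choose a compact interval $J'\subset J$ containing $z_0$, each of whose ends is a tip or satisfies $U_2(t_0,\cdot)>u_*$.

For small $e>0$ we have $\{t_0-e\}\times J'\subset P^+$. This is trivial if $t_0=0$. If $t_0>0$, the segment does not meet $\widehat P$, by (R2), and (5.1) applies.

Extend $J'$ by $e$ beyond any end that is a tip, and call the result $J''$. For small $e$ we have $U_2>u_\downarrow$ on $D=[t_0-e,t_0]\times J''$. The bottom of $D$ lies in $P^+$. Each side either lies in $\mathcal E$, or satisfies $U_2>u_*$ and so lies in $P^+$ by (R2). Now (R3) gives $(t_0,z_0)\in P^+$, again a contradiction. ∎

**Theorem 5.2.** *Assume (2.1), (2.2) and (G), and fix $f$.*

(a) *Let $(u_1,h_1)$ and $(u_2,h_2)$ be solutions of the macroscopic problem with $u_1(0,\cdot)<u_2(0,\cdot)$ on $\overline\Omega$. Then $u_1<u_2$ on $[0,\infty)\times\overline\Omega$, $h_1\le h_2$ a.e., and $P_1^-\cup P_2^+$ covers $\{t>0,\ |z|<L\}$.*

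(b) *Fix $u_{\rm in}$. For all $c\ge0$ outside a countable set, the macroscopic problem with initial datum $u_{\rm in}+c$ has exactly one solution $(u,h)$, and almost every point of $(0,\infty)\times\Omega_L$ belongs to $P^+\cup P^-$. For these $c$, the limits (4.1) hold for the whole family $\varepsilon\to0$, for every arrangement of hairs with density $m$.*

*Proof.* (a) Suppose that $u_1<u_2$ on $[0,T)\times\overline\Omega$. Lemma 5.1, applied for each $\hat x$, shows that $P_1^-\cup P_2^+$ covers $\{0<t<T,\ |z|<L\}$. Almost everywhere in this region,

$$h_1=h_-(u_1)\le h_-(u_2)\le h_2\ \text{ on }P_1^-,\qquad h_1\le h_+(u_1)\le h_+(u_2)=h_2\ \text{ on }P_2^+ .$$

So $w=u_2-u_1\ge0$ satisfies $\partial_tw-\Delta w+Cw\ge0$ for $t<T$, with $C=2\pi\|m\|_\infty/\lambda$. It follows that

$$w(T,x)\ge e^{-CT}\,\min_{\overline\Omega}w(0,\cdot)\int_\Omega K(T,x,y)\,dy>0\qquad\text{on }\overline\Omega .$$

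The integral is positive because it solves a one-dimensional Robin problem with initial value $1$. Hence there is no first time of contact, and (a) follows.

(b) Let $\mathcal S_c$ be the set of solutions with datum $u_{\rm in}+c$. It is non-empty by Theorem 4.6. For fixed $(t,x)$, part (a) shows that the intervals

$$\Big(\inf_{\mathcal S_c}u(t,x),\ \sup_{\mathcal S_c}u(t,x)\Big),\qquad c\ge0,$$

are pairwise disjoint. Only countably many of them can be non-empty. Letting $(t,x)$ range over a countable dense set, we find that $u$ is unique for all but countably many $c$. Then (3.4) determines $h$ almost everywhere, since $m>0$.

By (a), the complements of $P^+\cup P^-$ in $(0,\infty)\times\Omega_L$ for different values of $c$ are disjoint. So they can have positive measure for only countably many $c$. Convergence of the whole family follows from uniqueness and Theorem 4.6. ∎

**Remark 5.3.** Exceptional data do exist. Take

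$$\beta=0,\qquad u_{\rm in}\equiv u_\downarrow,\qquad f=\frac{2\pi}{\lambda}\,m\,(u_\downarrow-k_+)\chi_{\Omega_L}.$$

Then $u\equiv u_\downarrow$, $h\equiv k_+$ is a solution, with sections $P^+=\mathcal E$ and $P^-=\emptyset$. Switching to $h=h_-(u)$ at any time $t_1\ge0$ gives another solution. Indeed, $u_\downarrow$ is a supersolution, but not a solution, of the equation after the switch. So $u\le u_\downarrow$, and the rules hold with $P^+=\mathcal E$ and $P^-=\mathcal O\cap\{t>t_1\}$.

## 6. Depletion of an initially uniform soil

We now take a constant initial concentration and no supply, as in the time-dependent simulations of [19].

**Theorem 6.1.** *Assume (2.1), (2.2) and (G). Let $f=0$ and $u_{\rm in}\equiv c>0$.*

(a) *For every such $c$ the macroscopic solution is unique, the whole family converges to it, and $u$ is strictly decreasing in time. For $x=(\hat x,z)\in\Omega_L$, let $S(x)\in[0,\infty]$ be the infimum of the times $t>0$ at which $z$ lies in a component of $\{z'\in[0,L]:u(t,\hat x,z')<u_*\}$ that contains a point with $u<u_\downarrow$. Then*

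$$h=h_+(u)\ \text{ for }t<S(x),\qquad h=h_-(u)\ \text{ for }t>S(x). \tag{6.1}$$

(b) *If also $m\equiv1$ and $c>u_\downarrow$, then $u=u(t,z)$. There is $t_*\in(0,\infty)$ such that $u(t_*,\cdot)$ is strictly increasing and $u(t_*,0)=u_\downarrow$. With*

$$z_*=\sup\{z\le L:\ u(t_*,z)<u_*\}>0,$$

*we have $S=t_*$ for $0<z<z_*$, and $S>t_*$ for $z_*<z<L$. At time $t_*$, the total uptake rate $\frac{2\pi}\lambda\int_{\Omega_L}(u-h)\,dx$ of the hairs jumps upwards by*

$$\frac{2\pi|G|}{\lambda}\int_0^{z_*}\Big(h_+\big(u(t_*,z)\big)-h_-\big(u(t_*,z)\big)\Big)\,dz>0 .$$

*Proof.* (a) For any solution, $u-h\ge\sigma g(h_+(u))\ge0$. For a short time, the middle expression has a positive lower bound in $\Omega_L$. Comparison with a one-dimensional linear problem gives $u(s,\cdot)<c$ on $\overline\Omega$ for every $s>0$.

The proof of Theorem 5.2(a) uses only the low set of the smaller solution. A low set, translated backwards in time by $s$ and intersected with $\mathcal O$, is a low set for the translated input. Hence any two solutions $u$ and $u'$ satisfy

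$$u(t+s,\cdot)<u'(t,\cdot)\qquad(t\ge0,\ s>0).$$

Taking $u'=u$ gives strict monotonicity. Letting $s\to0$ and exchanging $u$ and $u'$ gives uniqueness. Convergence of the whole family then follows from Theorem 4.6.

Fix $x=(\hat x,z)$ and write $U=u(\cdot,\hat x,\cdot)$. By monotonicity, the property defining $S(x)$ holds for all $t>S(x)$. At those times, (R1) and (R2) give $(t,x)\in P^-$.

Now let $t<t'<S(x)$. If $U(t,z)>u_*$, apply (R2) to $[-1,t]\times\{z\}$ to obtain $(t,x)\in P^+$. Otherwise $U(t',z)<u_*$. Let $J$ be the closure of the component of $\{U(t',\cdot)<u_*\}\cap[-L,L]$ containing $z$. By evenness and the definition of $S$, we have $U(t',\cdot)\ge u_\downarrow$ on $J$.

Strict monotonicity gives $U>u_\downarrow$ on $[-1,t]\times J$, and $U>u_*$ on each side of this rectangle that is not at a tip. Those sides lie in $P^+$ by (R2). Extending $J$ slightly beyond any tip and applying (R3), we obtain $(t,x)\in P^+$. This proves (6.1).

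(b) First let $G=(0,1)^2$ and $1/\varepsilon\in\mathbb N$, with one hair at the centre of each square cell. By reflection and uniqueness, $u_\varepsilon$ is the same in every cell. The solution constructed in Theorem 4.6 is then independent of $\hat x$, and so it is a solution for every $G$. By (a), it is the only one.

Let $t_*>0$ be the supremum of the times at which $u>u_\downarrow$ on $[0,L]$. For $t<t_*$, formula (6.1) gives

$$\partial_tu-\partial_z^2u+\chi_{(0,L)}F(u)=0,\qquad F(u)=\frac{2\pi}\lambda\big(u-h_+(u)\big).$$

On $(u_\downarrow,c]$ the function $F$ is $C^1$, with $F\ge F_0>0$ and $F'\le2\pi/\lambda$. So $\int_0^Mu\,dz$ decreases at rate at least $F_0L$. Since $u\ge0$, we get $t_*<\infty$.

The derivative $w=\partial_zu$ satisfies

$$\partial_tw-\partial_z^2w+\chi_{(0,L)}F'(u)\,w=F(u)\,\delta_{L},$$

with zero initial value, $w(t,0)=\beta u\ge0$ and $w(t,M)=0$. The maximum principle gives first $w\ge0$ and then $w\ge w_0$, where

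$$\partial_tw_0-\partial_z^2w_0+\frac{2\pi}\lambda\,w_0=F_0\,\delta_L$$

with zero initial and boundary values. Since $w_0>0$ for $t>0$ and $0<z<M$, the function $u(t_*,\cdot)$ is strictly increasing. Its minimum is therefore $u(t_*,0)=u_\downarrow$.

For every $t>t_*$ we have $u(t,0)<u_\downarrow$ and $u(t,\cdot)<u_*$ on $[0,z_*]$. Hence $S=t_*$ for $z<z_*$. For $z>z_*$ we have $u(t_*,z)>u_*$, so $S>t_*$. The formula for the jump follows from (6.1) by dominated convergence. ∎

## 7. Discussion

For bistable kinetics, the strange term consists of the linear capacity term $(2\pi/\lambda)mu$ and a source $(2\pi/\lambda)mh$ that depends on the history of $u$ along the whole hair. The rules for $h$ are invariant under increasing changes of the time variable. The limit therefore has rate-independent memory, although the microscopic uptake law has none.

Theorem 6.1(b) rules out the two natural pointwise laws. Just before $t_*$, the hairs are in the high phase on a region where $u<u_*$, which the Maxwell rule forbids. Just after $t_*$, they are in the low phase at points where $u$ has never reached $u_\downarrow$, which a relay switching at the folds forbids.

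The two phases also behave differently. The soil beyond a tip absorbs nothing, so the high phase enters through the tip as soon as $u>u_*$ there. The low phase has no such entry point and must wait for the fold $u_\downarrow$.

Several questions remain open. The single inflection point in (G) makes the Maxwell pairs of Lemma 3.1 a continuous family, and kinetics with three or more stable branches are not covered. We use the profile (4.3) only as a barrier, and do not prove that the true transition layer has this shape. We obtain no rate of convergence, and we do not determine which solution is selected for exceptional data. Finally, whether $\sigma>\sigma_c$ for a particular plant and soil is a question about parameter values that we have not addressed. The theorems apply equally to arrays of thin catalytic wires governed by (2.3).
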